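\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}[section]
\newtheorem{eg}{Example}

\title{Badly approximable cubic Laurent series in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1999 Robbins found two cubic equations over $\ff_2(x)$, other than that of
Baum and Sweet, whose roots appeared to have bounded partial quotients. We
prove that they do, and we determine their continued fractions. More generally,
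a cubic Laurent series in characteristic $2$ has bounded partial quotients
whenever its field has a single branch point and that point is finite. We also
decide exactly when a root of $(x+1)(y^3+y)=\tau x$ has bounded partial
quotients. The answer can differ between conjugate roots.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BS76}, Baum and Sweet gave the first non-quadratic algebraic Laurent
series with partial quotients of bounded degree, the root in $\ff_2((1/x))$ of
\begin{equation}\label{eq:A}
  x+y+xy^3=0. \tag{A}
\end{equation}
In \cite{MR86}, Mills and Robbins determined its continued fraction. In
\cite{BS77}, Baum and Sweet characterized the series over $\ff_2$ whose partial
quotients are all linear, and in \cite{La17}, Lasjaunias constructed algebraic
series with this property over finite fields of characteristic $2$.

In \cite{Ro99}, Robbins examined the $96$ absolutely irreducible cubic
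equations whose coefficients are polynomials of degree at most $1$ in
$\ff_2[x]$. For $60$ of them, a finite computation shows that the Laurent
series roots have unbounded partial quotients. The other $36$ are obtained, by
the substitutions $x\mapsto x+1$, $y\mapsto y+1$ and $y\mapsto 1/y$, from
\eqref{eq:A} and from
\begin{align}
  x+xy+(1+x)y^3&=0, \tag{B}\label{eq:B}\\
  x+(1+x)y+xy^3&=0. \tag{C}\label{eq:C}
\end{align}
The roots of \eqref{eq:B} and \eqref{eq:C} lie in $\ff_8((1/x))$. After
computing a million terms, Robbins classed their partial quotients as probably
bounded. For \eqref{eq:B} he conjectured a recursion given by a table of $63$
rules. For \eqref{eq:C} he found no pattern, and he noted that his computation
left some doubt about the boundedness. As far as we know, both cases have
remained open. We settle them in this article.

We work with three families of cubic series over a field $F$ of characteristic
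$2$. Since a continued fraction does not change when the field of constants is
enlarged, we assume throughout that $F$ is algebraically closed. The family
$\mathcal U$ consists of the series $\alpha\in F((1/x))$ of degree $3$ over
$F(x)$ such that the extension $F(x,\alpha)/F(x)$ is unramified outside one
point $x=\theta$, with $\theta\in F$. The family $\mathcal A$ consists of the
roots of
\begin{equation}\label{eq:famA}
  xy^3+(cx+1)y+x=0\qquad(c\in F),
\end{equation}
and the family $\mathcal B$ consists of the roots of
\begin{equation}\label{eq:famB}
  (x+1)(y^3+y)=\tau x\qquad(\tau\in F,\ \tau\ne0).
\end{equation}
Both equations are linear in $x$ with coprime coefficients, hence irreducible.
By Hensel's lemma each has three roots in $F[[1/x]]$, with distinct non-zero
constant terms. The values $c=0$ and $c=1$ give \eqref{eq:A} and \eqref{eq:C}.
The value $\tau=1$ gives \eqref{eq:B} after a change of variables.

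Section \ref{sec:U} deals with $\mathcal U$. The proof differentiates a
quadratic form attached to the cubic, and extracts a square root when the
derivative vanishes. Derivatives are a classical tool for approximation in
positive characteristic, see Osgood \cite{Os75} and Lasjaunias and de Mathan
\cite{LdM99}, and the extraction of roots is familiar from Mason's work on unit
equations \cite{Ma84}. Section \ref{sec:AB} deals with $\mathcal A$ and
$\mathcal B$. There we use the Frobenius map to produce new convergents from
old ones, as in \cite{BS76,MR86,Vo88,dM92,Ro99}, and we keep track of the value
of each convergent at $x=0$.

\subsection{Continued fractions of Laurent series}

For $f,g\in F((1/x))$ we write $f\sim g$ if $f$ and $g$ have the same leading
term. Let $\alpha=[a_0,a_1,\ldots]$ be irrational, with $a_n\in F[x]$ and
$\deg a_n\ge1$ for $n\geq1$. We say that $\alpha$ has \emph{bounded partial
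quotients} if $\sup_n\deg a_n<\infty$.

We regard the convergents of $\alpha$ as pairs of polynomials $v_n=(P_n,Q_n)$:
$$v_{-1}=(1,0),\qquad v_0=(a_0,1),\qquad v_{n+1}=a_{n+1}v_n+v_{n-1}.$$
For two pairs $v=(P,Q)$ and $v^*=(P^*,Q^*)$, put
$$v\wedge v^*=PQ^*+P^*Q,\qquad \ve(v)=P+Q\alpha .$$
When $Q\neq0$, the \emph{degree} of $v$ is $\deg Q$ and its \emph{accuracy} is
$\acc v=-\deg (Q\,\ve(v))$. Let $d_n$ be the degree of $v_n$. The following
facts are standard (see \cite{BS76}):
\begin{align}
  &v_n\wedge v_{n+1}=1,\qquad \deg\ve(v_n)=-d_{n+1} &&(n\ge-1),\label{eq:std1}\\
  &Q_n\,\ve(v_n)\sim 1/a_{n+1},\qquad \acc v_n=\deg a_{n+1}=d_{n+1}-d_n
  &&(n\geq0).\label{eq:std2}
\end{align}
Conversely, a pair with coprime entries and positive accuracy is a constant
multiple of a convergent (Legendre's criterion). Dividing a pair by a common
factor $f$ of its entries increases the accuracy by $2\deg f$.

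For $n\ge0$, define
$$\xi_n=Q_n(0)/P_n(0)\in F\cup\{\infty\}.$$
The sequence $(\xi_n)$ determines the vectors $v_n(0)$ one after another,
because $\xi_{n}$ gives the direction of $v_{n}(0)$ and
$v_{n-1}\wedge v_{n}=1$ gives its scale. It therefore also determines the
constant terms
$$a_{n+1}(0)=v_{n-1}(0)\wedge v_{n+1}(0).$$

\subsection{Main results}

\begin{thm}\label{thm:U}
Every series in $\mathcal U$ has bounded partial quotients.

In particular, let $A,B,C,D\in F[x]$ have degree at most $h$ and satisfy
$AD+BC=x^{2h}$. If $Ay^3+By^2+Cy+D$ is an irreducible cubic over $F(x)$, then
its three roots belong to $\mathcal U$, and each of them satisfies
$\deg a_n\le 2h$ for all $n\ge1$.
\end{thm}

This applies, for example, to $y^3+f(1/x)\,y+1$ for every non-constant
polynomial $f$. When $\deg f=1$ the expansion can be written down.

\begin{thm}\label{thm:A}
Let $\alpha$ be a root of \eqref{eq:famA}. Then for all $n\geq0$,
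$$
a_{n+1}=a_{n+1}(0)+
\begin{cases}
x/P_n(0)^2&\text{if }\xi_n\ne\infty,\\
x^2/Q_n(0)^2&\text{if }\xi_n=\infty.
\end{cases}
$$
Let $\sigma_n$ be the sum of the finite terms among $\xi_0,\ldots,\xi_{n-1}$.
Then $\xi_0=1/a_0$, and the sequence $(\xi_n)_{n\geq 0}$ is the concatenation
$W_0W_1W_2\cdots$ of the words
$$
W_n=
\begin{cases}
(\infty)&\text{if }\xi_n=0,\\
(c+\sigma_n^4,\ \infty,\ c+\sigma_n^4)&\text{if }\xi_n=\infty,\\
(c+\xi_n^{-2}+\sigma_n^4,\ c+\xi_n^{-2}+\sigma_{n+1}^4)&\text{otherwise.}
\end{cases}
$$
\end{thm}

Since $W_0$ has length $2$, this rule generates the whole expansion from $a_0$.

For the family $\mathcal B$, define integers $k_m$ by $k_0=1$ and
\begin{equation}\label{eq:k}
k_m=
\begin{cases}
2k_{\lfloor m/2\rfloor}-3&\text{if }m\equiv1,2\pmod 4,\\
3-2k_{\lfloor m/2\rfloor}&\text{if }m\equiv0,3\pmod 4.
\end{cases}
\end{equation}
This sequence begins $1,-1,-5,5,13,-13,7,-7,\ldots$

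\begin{thm}\label{thm:B}
Let $\alpha$ be a root of \eqref{eq:famB}, and write $a_0=\zeta+\zeta^{-1}$
with $\zeta\in F$. If $\zeta$ is a root of unity of order prime to $3$, then
$\alpha$ has unbounded partial quotients. Otherwise, for all $n\geq0$,
$$
a_{n+1}=a_{n+1}(0)+\frac{x}{P_n(0)Q_n(0)},\qquad
\xi_n=\frac{\zeta^{k_n}+\zeta^{-k_n}}{\zeta^{k_n-3}+\zeta^{3-k_n}} .
$$
\end{thm}

\begin{coro}\label{cor:robbins}
The roots of \eqref{eq:B} satisfy $\deg a_n=1$ for all $n\geq1$. For the roots
of \eqref{eq:A} and \eqref{eq:C}, every $a_n$ with $n\ge1$ is a polynomial of
degree $1$ or the square of one. Hence exactly $36$ of Robbins's $96$ equations
have a root with bounded partial quotients, and for these equations all three
roots have this property.
\end{coro}

\begin{coro}\label{cor:conj}
Let $\omega\in\ff_4\setminus\ff_2$. The irreducible equation
$(x+1)(y^3+y)=\omega x$ has one root in $\ff_4((1/x))$, and this root has
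unbounded partial quotients. The other two roots lie in $\ff_{16}((1/x))$ and
satisfy $\deg a_n=1$ for all $n\ge1$.
\end{coro}

\begin{rk}
The branch point in the definition of $\mathcal U$ has to be finite. The cubic
$y^3+xy+1$ is branched only at $x=\infty$, and it has the root
$[0,x,x^2,x^4,\ldots]$.
\end{rk}

\begin{rk}
Robbins noticed, and left unexplained, that the expansion of a root of
\eqref{eq:A} over $\ff_4$ turns into that of the Baum--Sweet series $\alpha$
when every non-zero coefficient is replaced by $1$. The reason is that the
other two roots are the series $\omega\,\alpha(\omega^2x)$ with
$\omega\in\ff_4\setminus\ff_2$, whose partial quotients are
$\omega^{(-1)^n}a_n(\omega^2x)$.

In his other examples too, boundedness for the two roots over $\ff_4$ came with
boundedness for the root over $\ff_2$. Corollary \ref{cor:conj} shows that the
corresponding statement over the base field $\ff_4$ is false. We do not decide
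it over $\ff_2$, and we do not classify all cubics with bounded partial
quotients.
\end{rk}

\section{The family $\mathcal U$}\label{sec:U}

This section contains the proof of Theorem \ref{thm:U}.

Let $\alpha\in\mathcal U$. A translation of $x$ does not affect the degrees of
the partial quotients, so we may assume that $\theta=0$. Put $s=1/x$ and
$M=F(s,\alpha)\subset F((s))$. In this section a prime denotes $d/ds$, $\ord$
is the order at $s=0$, and $\deg_s$ is the degree of a polynomial in $s$.

The extension $M/F(s)$ is separable and unramified at every finite point. So
its Galois closure embeds in $F((s-b))$ for each $b\in F$, and these embeddings
commute with $d/ds$. The elements of $M$ with zero derivative are the squares.

Let $L$ be the $F[s]$-module of the elements of $M$ that are integral over
$F[s]$ and have trace $0$. Let $\ell\in L$ have conjugates
$\ell=\ell_1,\ell_2,\ell_3$. Its characteristic polynomial is
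$$Y^3+q(\ell)\,Y+N(\ell)\in F[s][Y],$$
where $N(\ell)=\ell_1\ell_2\ell_3$ and $q$ is a quadratic form on $L$. As
$\ell_1+\ell_2+\ell_3=0$, we have $q(\ell)=\ell_i\ell_j+\ell_k^2$ whenever
$\{i,j,k\}=\{1,2,3\}$. Hence
\begin{equation}\label{eq:key}
  q(\ell)'=(\ell_i\ell_j)'\qquad(i\ne j).
\end{equation}
Call $\ell\in L$ \emph{primitive} if $\ell/(s-b)\notin L$ for all $b\in F$.

\begin{lem}\label{lem:sqrt}
If $\ell$ is primitive and $q(\ell)'=0$, then $\ell$ is the square of a
primitive element of $L$.
\end{lem}

\begin{proof}
Fix $b\in F$ and view the $\ell_i$ in $F[[s-b]]$. If two of them vanish at $b$,
then so does the third. In that case $(s-b)^2$ divides $q(\ell)$ and $(s-b)^3$
divides $N(\ell)$, so that $\ell/(s-b)\in L$, which is excluded. Thus at most
one $\ell_i$ vanishes at $b$. By \eqref{eq:key} every product $\ell_i\ell_j$
with $i\neq j$ has even order at $b$, and therefore so does $N(\ell)$.

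As $b$ is arbitrary, $N(\ell)$ is a square in $F[s]$. It follows that
$\ell=N(\ell)/(\ell_2\ell_3)$ has zero derivative, so $\ell=m^2$ with $m\in M$.
The element $m$ is integral, and $(\Tr m)^2=\Tr\ell=0$. It is primitive,
because $m/(s-b)\in L$ would give $\ell/(s-b)^2\in L$.
\end{proof}

\begin{prop}\label{prop:ord}
For all non-zero $\ell\in L$, we have $q(\ell)\ne0$ and
$$\ord\ell\le\deg_s q(\ell).$$
\end{prop}

\begin{proof}
Write $\ell=f\ell_0$ with $f\in F[s]$ and $\ell_0$ primitive. Since
$q(\ell)=f^2q(\ell_0)$ and $\ord f\le\deg_sf$, we may assume that $\ell$ is
primitive.

A constant is equal to its own trace, so $\ell$ is not constant. Hence it is a
$2^j$-th power in $M$ for only finitely many $j$. Repeated use of
Lemma \ref{lem:sqrt} gives $\ell=m^{2^j}$ with $m\in L$ and $q(m)'\neq0$. We
have $q(\ell)=q(m)^{2^j}$ and $\ord \ell=2^j\ord m$, so it remains to treat the
case $q(\ell)'\ne0$. In this case \eqref{eq:key}, read in $F[[s]]$, gives
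\[
\ord\ell-1\le\ord(\ell_1\ell_2)'=\ord q(\ell)'\le\deg_sq(\ell)'
\le\deg_sq(\ell)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U}]
If $\deg\alpha>0$, then $1/\alpha=[0,a_0,a_1,\ldots]$, and $1/\alpha$ satisfies
the same hypotheses as $\alpha$. So in both parts we may assume that
$\deg\alpha\le0$.

The two linear equations $\Tr\lambda=\Tr(\lambda\alpha)=0$ have a non-zero
solution $\lambda\in M$. After multiplying it by a polynomial in $s$, we have
$\lambda\in L$ and $\mu:=\lambda\alpha\in L$. For $P,Q\in F[s]$,
\begin{equation}\label{eq:form}
  q(P\lambda+Q\mu)=q(\lambda)P^2+\Tr(\lambda\mu)PQ+q(\mu)Q^2 .
\end{equation}
Let $\delta$ be the largest degree in $s$ of the three coefficients of this
form.

Fix $n\ge0$ and take $P=s^{d_n}P_n$, $Q=s^{d_n}Q_n$. These are polynomials in
$s$ of degree at most $d_n$. The element
$$\ell=P\lambda+Q\mu=\lambda\,s^{d_n}\ve(v_n)$$
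of $L$ is non-zero. By \eqref{eq:std1}, Proposition \ref{prop:ord} and
\eqref{eq:form},
$$d_n+d_{n+1}\le\ord\ell\le\deg_sq(\ell)\le2d_n+\delta .$$
Therefore $\deg a_{n+1}\le\delta$, which proves the first part.

For the second part, divide the equation by $x^h$. Then $A,B,C,D$ become
polynomials in $s$ of degree at most $h$, with $AD+BC=1$. In characteristic $2$
the discriminant of the associated binary cubic form is $(AD+BC)^2=1$. By
Hensel's lemma the cubic splits in $F((s-b))$ for every $b\in F$, so its three
roots belong to $\mathcal U$. For a root $\alpha$, take
$$\lambda=A\alpha+B,\qquad \mu=\lambda\alpha=C+D/\alpha .$$
Neither of them lies in $F(s)$, and direct substitution gives
$$\lambda^3+(B^2+AC)\lambda+A=0,\qquad \mu^3+(C^2+BD)\mu+D=0.$$
So $\lambda,\mu\in L$, with $q(\lambda)=B^2+AC$ and $q(\mu)=C^2+BD$. From
$\Tr\alpha=B/A$ and $\Tr(1/\alpha)=C/D$ we get
$$\Tr(\lambda\mu)=\Tr(AC\alpha+1+BD/\alpha)=1.$$
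Hence $\delta\le2h$.
\end{proof}

\section{The families $\mathcal A$ and $\mathcal B$}\label{sec:AB}

From now on a prime denotes $d/dx$.

\subsection{Examples}

We first run the two recursions on Robbins's equations. Let $t\in\ff_8$ satisfy
$t^3=t+1$.

\begin{eg}
Let $\alpha$ be the root of \eqref{eq:C} with $a_0=t$. Then $c=1$ and
$\xi_0=t^6$, and the rule of Theorem \ref{thm:A} gives in turn
$$W_0=(t^6,t^4),\quad W_1=(t^5,t^3),\quad W_2=(0,t^6),\quad W_3=(1,t^4),\quad
W_4=(\infty),\quad W_5=(0,t^3).$$
From these we obtain the following table.
$$
\begin{array}{c|cccl}
n&\xi_n&P_n(0)&Q_n(0)&a_{n+1}\\ \hline
0&t^6&t&1&t^5x+1\\
1&t^4&t^3&1&tx+t^6\\
2&t^5&t^4&t^2&t^6x+t^3\\
3&t^3&t&t^4&t^5x+t^5\\
4&0&t^3&0&tx+t^3\\
5&t^6&t^5&t^4&t^4x+t^3\\
6&1&1&1&x+t^3\\
7&t^4&t^2&t^6&t^3x+t^5\\
8&\infty&0&t^5&t^4x^2+t
\end{array}
$$
The last column agrees with the beginning of \cite[Table 2]{Ro99}.
\end{eg}

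\begin{eg}
For $\mathcal B$, the recursion behind Theorem \ref{thm:B} is
$$\{\xi_{2n},\xi_{2n+1}\}=\{(1+\xi_n^2)/\tau,\ (1+\xi_n^{-2})/\tau\},$$
and the partial quotients stay linear for as long as the value $1$ does not
occur. For $\tau=1$ and $a_0=t^2$, the sequence $(\xi_n)$ begins
$t^5,t,t^6,t^4$. It never reaches $1$, because both maps
$\xi\mapsto1+\xi^{\pm2}$ preserve $\ff_8\setminus\ff_2$. For
$\tau=\omega\in\ff_4\setminus\ff_2$ and $a_0=\omega^2$, we find $\xi_0=\omega$
and $\xi_1=1$.
\end{eg}

\subsection{Doubling the convergents}

In both families we have $\deg\alpha=0$ and
$$\alpha=\frac{m_1\alpha^2+m_2}{m_3\alpha^2+m_4},$$
where the $m_i$ are polynomials of degree at most $1$ and
$\Delta=m_1m_4+m_2m_3$ has degree $2$. Define
$$\Phi(P,Q)=(m_1P^2+m_2Q^2,\ m_3P^2+m_4Q^2),$$
so that $\Phi v\wedge\Phi v^*=\Delta\,(v\wedge v^*)^2$. Part i) of the next
lemma is essentially the computation in \cite[Theorem 1]{Ro99}.

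\begin{lem}\label{lem:double}
i) Let $v=(P,Q)$ have positive accuracy, and let
$\Phi v=(\tilde P,\tilde Q)$. Then
$$\deg\tilde Q=2\deg Q+1,\qquad
\tilde Q\,\ve(\Phi v)\sim\Delta\,(Q\,\ve(v))^2.$$
In particular $\acc\Phi v=2\acc v-2$.

ii) Let $n\geq0$ and $v^*\in\{v_{n-1},v_{n+1}\}$. Let $p$ be a polynomial of
degree exactly $1$ such that
$$w=(p\,\Phi v_n+\Phi v^*)/\Delta$$
has polynomial entries. Then $w\wedge\Phi v_n=1$, and $w$ is a constant
multiple of a convergent of accuracy $1$. Its degree is $2d_n$ if
$v^*=v_{n-1}$, and $2d_{n+1}-1$ if $v^*=v_{n+1}$.
\end{lem}

\begin{proof}
i) Put $\kappa=m_1+m_3\alpha$ and $\rho=m_3\alpha^2+m_4$. The equation of
$\alpha$ reads $m_2+m_4\alpha=\kappa\alpha^2$, whence $\kappa\rho=\Delta$. Both
factors have degree at most $1$, so both have degree $1$. For every pair $v$ we
have
\begin{equation}\label{eq:phi}
  \ve(\Phi v)=\kappa\,\ve(v)^2,\qquad \tilde Q=\rho\,Q^2+m_3\,\ve(v)^2.
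\end{equation}
If $\acc v>0$, then $\deg\ve(v)<0$. Thus $\tilde Q\sim\rho Q^2$, and i)
follows.

ii) We have $w\wedge\Phi v_n=(v^*\wedge v_n)^2=1$, so the entries of $w$ are
coprime. The degrees below come from \eqref{eq:std1} and \eqref{eq:phi}.
$$
\begin{array}{c|ccc}
&\Phi v_{n-1}&p\,\Phi v_n&\Phi v_{n+1}\\ \hline
\text{second entry}&\le 2d_n+1&2d_n+2&2d_{n+1}+1\\
\ve&1-2d_n&2-2d_{n+1}&1-2d_{n+2}
\end{array}
$$
If $v^*=v_{n-1}$, then $w$ has degree $2d_n$ and $\deg\ve(w)=-2d_n-1$. If
$v^*=v_{n+1}$, then $w$ has degree $2d_{n+1}-1$ and $\deg\ve(w)=-2d_{n+1}$. In
both cases $\acc w=1$, and Legendre's criterion applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $\alpha$ be a root of \eqref{eq:famA}. Here
$$\frac1\alpha=\alpha^2+c+\frac1x,\qquad
\Phi(P,Q)=(xQ^2,\ xP^2+(cx+1)Q^2),\qquad\Delta=x^2 .$$
Theorem \ref{thm:U} with $h=1$ shows that $\deg a_n\le2$ for $n\geq1$.

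\begin{lem}\label{lem:A1}
Let $n\ge0$.

i) If $\xi_n\ne\infty$, then $\deg a_{n+1}=1$ and $a_{n+1}'=1/P_n(0)^2$.

ii) If $\xi_n=\infty$, then $\deg a_{n+1}=2$ and $a_{n+1}'=0$.

iii) We have $(Q_{n-1}Q_n)'(0)=\sigma_n^2$.
\end{lem}

\begin{proof}
Consider the polynomial
$$H_n=(x^2P_nQ_n+xP_n^2)'=x^2(P_nQ_n)'+P_n^2 .$$
Substituting $Q_n=(P_n+\ve(v_n))/\alpha$ gives
$$x^2P_nQ_n+xP_n^2=x^2P_n^2(\alpha^2+c)+x^2P_n\ve(v_n)/\alpha .$$
The first term on the right is a square. By \eqref{eq:std2}, the second has the
same leading term as $x^2/a_{n+1}$. So $H_n$ is a constant, namely the
coefficient of $1/x$ in $1/a_{n+1}$. Evaluating at $x=0$ gives $H_n=P_n(0)^2$.
This proves i) and the first half of ii).

From $v_{n+1}=a_{n+1}v_n+v_{n-1}$ and $v_{n-1}\wedge v_n=1$ we get
$$H_{n+1}=a_{n+1}^2H_n+x^2a_{n+1}'+H_{n-1},$$
where $H_{-1}=1$. If $H_n=0$, then $x^2a_{n+1}'$ is constant, so $a_{n+1}'=0$.

Finally, $(Q_nQ_{n+1})'=a_{n+1}'Q_n^2+(Q_{n-1}Q_n)'$ and $Q_{-1}=0$. So iii)
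follows from i) and ii) by induction.
\end{proof}

\begin{lem}\label{lem:A2}
If $\xi_n\neq0$, then $\alpha$ has convergents of accuracy $1$ and of degrees
$2d_n$ and $2d_{n+1}-1$. The corresponding terms of the sequence $\xi$ are
$c+\xi_n^{-2}+\sigma_n^4$ and $c+\xi_n^{-2}+\sigma_{n+1}^4$ respectively, where
$\infty^{-2}=0$.
\end{lem}

\begin{proof}
Write $v_n=(P,Q)$, and let $v^*=(P^*,Q^*)$ be $v_{n-1}$ or $v_{n+1}$. Put
$$b=Q(0)\ne0,\qquad \gamma=(QQ^*)'(0),\qquad p=Q^*(0)^2/b^2+x/b^4 .$$
The pair $w=(p\,\Phi v_n+\Phi v^*)/x^2$ has entries
$$P_w=\frac{pQ^2+Q^{*2}}{x},\qquad Q_w=\frac{pP^2+P^{*2}+(cx+1)P_w}{x}.$$
Expanding in powers of $x$ and using $v_n\wedge v^*=1$, we find
\begin{align*}
pQ^2+Q^{*2}&\equiv b^{-2}(x+\gamma^2x^2)\pmod{x^3},\\
pP^2+P^{*2}&\equiv b^{-2}(1+\xi_n^{-2}x)\pmod{x^2}.
\end{align*}
Hence $P_w$ and $Q_w$ are polynomials, with
$$P_w(0)=b^{-2},\qquad Q_w(0)=b^{-2}(c+\xi_n^{-2}+\gamma^2).$$
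We conclude by Lemma \ref{lem:double} ii) and Lemma \ref{lem:A1} iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The intervals $[2d_n,2d_{n+1})$ partition $[0,\infty)$. We show that the terms
$\xi_m$ with $2d_n\le d_m<2d_{n+1}$ form the word $W_n$.

If $\xi_n\ne0,\infty$, then $d_{n+1}=d_n+1$, and the claim is
Lemma \ref{lem:A2}.

If $\xi_n=\infty$, then $d_{n+1}=d_n+2$ and $\sigma_{n+1}=\sigma_n$.
Lemma \ref{lem:A2} gives the convergents of degrees $2d_n$ and $2d_n+3$. By
Lemma \ref{lem:double}, the pair $\Phi v_n$ has coprime entries, degree
$2d_n+1$ and accuracy $2$. Up to a constant, it is therefore the only
convergent between these two. Its value at $x=0$ is $(0,Q_n(0)^2)$.

If $\xi_n=0$, then $d_{n+1}=d_n+1$ and $x$ divides $Q_n$. So $\Phi v_n/x$ has
polynomial entries, and its value at $x=0$ is $(0,P_n(0)^2)\neq(0,0)$. The
entries are coprime, because $(\Phi v_n/x)\wedge\Phi v_{n+1}=x$. This pair has
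degree $2d_n$ and accuracy $2$. Up to a constant, it is therefore the only
convergent with degree in the interval.

By Lemma \ref{lem:A1}, it remains to find the leading coefficient of $a_{m+1}$
when $\xi_m=\infty$. By \eqref{eq:std2} we have to prove that
\begin{equation}\label{eq:lead}
  Q_m\,\ve(v_m)\sim Q_m(0)^2x^{-2}.
\end{equation}
This relation is unchanged when $v_m$ is multiplied by a constant. We argue by
induction on $m$. As shown above, $v_m$ is a constant multiple of $\Phi v_n/x$
with $\xi_n=0$, or of $\Phi v_n$ with $\xi_n=\infty$ and $n<m$. For the pair
$\Phi v_n/x$, both sides of \eqref{eq:lead} have leading term $P_n(0)^4x^{-2}$,
by Lemma \ref{lem:double} i) and Lemma \ref{lem:A1} i). For the pair
$\Phi v_n$, both sides have leading term $Q_n(0)^4x^{-2}$, by
Lemma \ref{lem:double} i) and the induction hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $\alpha$ be a root of \eqref{eq:famB}. Here
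$$\Phi(P,Q)=(\tau xQ^2,\ (x+1)(P+Q)^2),\qquad\Delta=\tau x(x+1).$$

\begin{lem}\label{lem:B1}
For $n\ge-1$, the polynomial $P_nQ_n$ takes the same value $H_n$ at $x=0$ and
at $x=1$. For $n\ge0$, this value is the coefficient of $1/x$ in $1/a_{n+1}$.
\end{lem}

\begin{proof}
The case $n=-1$ is clear. Let $n\geq0$. The series
$x(x+1)\alpha=\tau x^2/(\alpha+1)^2$ is a square, and
$P_n=Q_n\alpha+\ve(v_n)$. Hence
$$P_nQ_n+x(x+1)(P_nQ_n)'=\bigl(x(x+1)P_nQ_n\bigr)'
=\bigl(x(x+1)Q_n\ve(v_n)\bigr)'.$$
By \eqref{eq:std2}, this polynomial is a constant, equal to the coefficient of
$1/x$ in $1/a_{n+1}$. Now evaluate the left side at $0$ and at $1$.
\end{proof}

We say that two pairs $(P,Q)$ and $(P^*,Q^*)$ are \emph{linked} if
$P(0)Q^*(1)=P^*(0)Q(1)$. This relation is symmetric, and it is preserved when
either pair is multiplied by a constant.

\begin{lem}\label{lem:B2}
Suppose that $\acc v_n=1$ and $\xi_n\neq1$. Then there is an index $m$ such
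that $d_m=2d_n$, the convergents $v_m$ and $v_{m+1}$ are linked and have
accuracy $1$, and
$$\{\xi_m,\xi_{m+1}\}=\{(1+\xi_n^2)/\tau,\ (1+\xi_n^{-2})/\tau\}.$$
If $v_n$ is linked to $v_{n-1}$, then $\xi_m=(1+\xi_n^2)/\tau$. If $v_n$ is
linked to $v_{n+1}$, then $\xi_{m+1}=(1+\xi_n^2)/\tau$.
\end{lem}

\begin{proof}
Write $v_n=(P,Q)$, and let $v^*=(P^*,Q^*)$ be $v_{n\pm1}$. Put $R=P+Q$ and
$R^*=P^*+Q^*$. By Lemma \ref{lem:B1}, $P$ and $Q$ do not vanish at $0$ or $1$,
and $R(0)\neq0$ because $\xi_n\ne1$. Let $p$ be the polynomial of degree at
most $1$ with
$$p(0)=R^*(0)^2/R(0)^2,\qquad p(1)=Q^*(1)^2/Q(1)^2.$$
Then the entries of $w=(p\,\Phi v_n+\Phi v^*)/\Delta$,
$$P_w=\frac{pQ^2+Q^{*2}}{x+1},\qquad Q_w=\frac{pR^2+R^{*2}}{\tau x},$$
are polynomials. Since $QR^*+Q^*R=1$, we have
\begin{equation}\label{eq:val}
P_w(0)=\frac1{R(0)^2},\qquad Q_w(1)=\frac1{\tau Q(1)^2},\qquad
Q_w(0)=\frac{p'R(0)^2}{\tau}.
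\end{equation}

We now compute $p'=p(0)+p(1)$. At $x=0$ as well as at $x=1$, the values of
$P^*/P$ and $Q^*/Q$ have sum $1/H_n$ and product $H_{n\pm1}/H_n$. So they form
the same unordered pair at the two points, and
$$\frac{Q^*(1)}{Q(1)}=\frac{P^*(0)}{P(0)}\qquad\text{or}\qquad
\frac{Q^*(1)}{Q(1)}=\frac{Q^*(0)}{Q(0)} .$$
The first equality says that $v_n$ and $v^*$ are linked. We also have
$$\frac{R^*}{R}+\frac{P^*}{P}=\frac1{RP},\qquad
\frac{R^*}{R}+\frac{Q^*}{Q}=\frac1{RQ}.$$
Thus $p'=(R(0)P(0))^{-2}$ in the first case, and $p'=(R(0)Q(0))^{-2}$ in the
second. In particular $\deg p=1$. By \eqref{eq:val}, the quotient
$Q_w(0)/P_w(0)$ equals $(1+\xi_n^2)/\tau$ in the first case and
$(1+\xi_n^{-2})/\tau$ in the second.

By Lemma \ref{lem:double} ii), the choices $v^*=v_{n-1}$ and $v^*=v_{n+1}$
give, up to constants, convergents $v_m$ and $v_{m+1}$ of accuracy $1$ and of
degrees $2d_n$ and $2d_n+1$. They are linked, because $P_w(0)$ and $Q_w(1)$ do
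not depend on $v^*$. Finally $\xi_m\ne\xi_{m+1}$, since $v_m\wedge v_{m+1}=1$,
so both values occur.
\end{proof}

\begin{lem}\label{lem:k}
The integers $\pm(2k_n-3)$, $n\ge0$, are exactly the integers prime to $6$.
\end{lem}

\begin{proof}
By \eqref{eq:k}, these integers form the set $S=\{k_m:m\ge0\}$. So $S$ is
symmetric, and $k\in S$ implies $2k\pm3\in S$. By induction every $k_m$ is
prime to $6$. Conversely $1\in S$, and an integer $r\ge5$ prime to $6$ can be
written as $2k+3$ or $2k-3$ with $k$ odd. Then $k$ is prime to $6$ and
$0<k<r$, so $r\in S$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\br k=\zeta^k+\zeta^{-k}$, so that $\br k=0$ if and only if $\zeta^k=1$.
We have $a_0=\br1\neq0$ and $\tau=a_0^3+a_0=\br3$. Moreover
$\br{k}^2=\br{2k}$ and $\br{2k}+\br{2k-6}=\br3\br{2k-3}$. Hence, if
$\xi=\br k/\br{k-3}$ with both terms non-zero, then
\begin{equation}\label{eq:cheb}
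\frac{1+\xi^2}{\tau}=\frac{\br{2k-3}}{\br{2k-6}},\qquad
\frac{1+\xi^{-2}}{\tau}=\frac{\br{3-2k}}{\br{-2k}} .
\end{equation}
Let $n_0$ be the least $n$ such that $\zeta^{2k_n-3}=1$, and let $n_0=\infty$
if there is none. Then $n_0\geq1$. Roots of unity in $F$ have odd order, so by
Lemma \ref{lem:k}, $n_0$ is finite exactly when $\zeta$ is a root of unity of
order prime to $3$.

We claim that for every $n<n_0$, the convergents $v_{2n}$ and $v_{2n+1}$ are
linked, and that for $m\in\{2n,2n+1\}$,
\begin{equation}\label{eq:claim}
\acc v_m=1,\qquad \br{k_m}\br{k_m-3}\neq0,\qquad \xi_m=\br{k_m}/\br{k_m-3}.
\end{equation}
First, \eqref{eq:claim} holds for $m=0$, since $H_0=a_0\neq0$ and
$\xi_0=1/a_0=\br1/\br{-2}$. Let $n<n_0$, and assume the claim for the smaller
values of $n$. Then \eqref{eq:claim} holds for $m=n$, and $d_m=m$ for
$m\le2n$. By \eqref{eq:cheb}, $\xi_n\neq1$. So Lemma \ref{lem:B2} applies, and
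the index it provides is $2n$. It remains to see which of $\xi_{2n}$ and
$\xi_{2n+1}$ equals $(1+\xi_n^2)/\tau$.
\begin{itemize}
\item If $n=0$, it is $\xi_1$, because $\xi_0=(1+\xi_0^{-2})/\tau$.
\item If $n>0$ is even, then $v_n$ is linked to $v_{n+1}$, so it is
$\xi_{2n+1}$.
\item If $n$ is odd, then $v_n$ is linked to $v_{n-1}$, so it is $\xi_{2n}$.
\end{itemize}
In each case it is the term whose index is $1$ or $2$ modulo $4$. Comparing
\eqref{eq:cheb} with \eqref{eq:k} proves the claim.

If $n_0=\infty$, the formulas of the theorem follow from \eqref{eq:claim} and
Lemma \ref{lem:B1}.

Suppose that $n_0$ is finite. Since $n_0<2n_0$, \eqref{eq:claim} holds for
$m=n_0$, and \eqref{eq:cheb} gives $\xi_{n_0}=1$. Write $v_{n_0}=(P,Q)$. Then
$x$ divides $P+Q$, so
$$u=\Phi v_{n_0}/x=\bigl(\tau Q^2,\ (x+1)(P+Q)^2/x\bigr)$$
has polynomial entries, and $\acc u=2$ by Lemma \ref{lem:double} i). The second
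entry of $u$ is divisible by $x+1$. Hence $\Phi u/(x+1)$ has polynomial
entries, and its accuracy is $4$. Applying $\Phi$ another $j$ times gives a
pair of accuracy $2^{j+1}+2$. By Legendre's criterion, $\alpha$ has partial
quotients of arbitrarily large degree.
\end{proof}

\subsection{Robbins's equations and conjugate roots}

\begin{proof}[Proof of Corollary \ref{cor:robbins}]
The statement on \eqref{eq:A} and \eqref{eq:C} is contained in
Theorem \ref{thm:A}. Let $\beta(x)$ be a root of \eqref{eq:B}. Then
$\alpha=1+1/\beta(x+1)$ is a root of \eqref{eq:famB} with $\tau=1$. So
$\zeta^3+\zeta^{-3}=1$, and $\zeta$ has order $9$. By Theorem \ref{thm:B},
every convergent of $\alpha$ has accuracy $1$. The same then holds for $\beta$:
adding a constant or translating $x$ does not change the accuracies, and the
convergents of a series of degree $0$ and of its inverse correspond by
exchanging the entries.

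The substitutions $x\mapsto x+1$, $y\mapsto y+1$ and $y\mapsto1/y$ preserve the
boundedness of the partial quotients. This accounts for all the roots of the
$36$ equations. The other $60$ equations are excluded in
\cite[Section 3]{Ro99}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
The constant terms of the three roots are the zeros of $y^3+y+\omega$. The only
zero in $\ff_4$ is $\omega^2$, so the other two lie in $\ff_{16}$. By Hensel's
lemma, each root has its coefficients in the field generated over $\ff_4$ by
its constant term. We have $\omega^2=\zeta+\zeta^{-1}$ with $\zeta$ of order
$5$. The other two zeros are obtained on replacing $\zeta$ by $\omega\zeta$ and
$\omega^2\zeta$, which have order $15$. Now apply Theorem \ref{thm:B}.
\end{proof}

\end{document}
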